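\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[2-strand twisting \& knots with trivial Jones polynomial modulo an ideal]{2-strand twisting and knots with trivial Jones polynomial modulo any non-zero ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Jones and HOMFLY-PT polynomials of knots containing many nested twist regions. We prove that the Jones polynomial fails to detect the unknot modulo every non-zero ideal of $\Z[t^{\pm1}]$. In particular it fails modulo every integer, which answers a question of Eliahou and Fromentin, and it fails when evaluated on any finite set of algebraic numbers. The HOMFLY-PT polynomial fails in every quotient of Krull dimension at most one. We also prove that every Laurent polynomial taking the unknot's values at the classical special points is, modulo any odd integer, the Jones polynomial of a knot.
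\end{abstract}

\maketitle

\section{Introduction and results}

In this paper we ask how close the Jones polynomial of a non-trivial knot can come to that of the unknot. We twist many nested pairs of strands at once, and find that the resulting knots grow in number faster than their polynomials grow in size. This forces coincidences, and the construction turns each coincidence into a knot whose polynomial looks trivial.

We normalize the HOMFLY-PT polynomial so that it is $1$ on the unknot and
\[ a^{-1}P(L_+)-aP(L_-)=zP(L_0). \]
Put $x=a^2$ and $\delta=(a^{-1}-a)/z$. The polynomial of a knot lies in $\Lambda=\Z[x^{\pm1},z^2]$. Setting $a=1$ gives the Conway polynomial. The \emph{Jones specialization} $a=t$, $z=t^{1/2}-t^{-1/2}$ gives the Jones polynomial $V$.

A \emph{tangle} is a diagram in a box with four ends. Write $T_0$ for two horizontal, oppositely oriented strands, $T_k$ for $k$ full twists in them (with positive crossings if $k>0$), and $E$ for two vertical arcs. Until Subsection \ref{halfsec} the ends of every tangle are oriented as in $T_0$. We write $T\cdot T'$ for two tangles joined side by side. The closure $D(T)$ joins the two left ends and the two right ends. The closure $N(T)$ joins the two top ends and the two bottom ends.

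Given a box in a link diagram on $S^2$, the rest of the diagram is a tangle, the \emph{exterior} of the box. We position it so that its closures $D$ and $N$ are obtained by putting $T_0$ and $E$, respectively, in the box. This may require reversing all orientations, which does not affect $P$. Finally, the skein relation expresses every tangle uniquely as $\alpha T_0+\beta E$ with $\alpha,\beta\in\Q(a,z)$; see \cite{LM}.

\begin{definition}
A tangle $T=\alpha T_0+\beta E$ is \emph{admissible} if $D(T)$ is the unknot. Its \emph{excess} is $\phi(T)=\alpha-1$. We write $K(T)$ for the knot obtained by regarding $T$ as the exterior of a box and putting $T_1$ in that box.
\end{definition}

\noindent So $K(T)$ is $T$ closed up by a clasp, and it has unknotting number at most $1$.

\begin{proposition}\label{basic}
If $T$ and $T'$ are admissible then so is $T\cdot T'$, and
\[ 1+\phi(T\cdot T')=(1+\phi(T))(1+\phi(T')),\qquad \phi(T_k)=x^k-1. \]
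Moreover $\phi(T)\in(x-1)\Lambda$. With $c=(1-x)^2-xz^2$ we have
\begin{align}
T&=T_0+\phi(T)\,(T_0-\delta^{-1}E),\label{class}\\
P(N(T))&=\delta+(\delta-\delta^{-1})\,\phi(T),\label{numer}\\
P(K(T))&=1-c\,\frac{\phi(T)}{x-1}.\label{knot}
\end{align}
\end{proposition}

\begin{proof}
Admissibility gives $\alpha+\delta\beta=1$, which is \eqref{class}, and \eqref{numer} follows. We have $D(T\cdot T')=D(T)\#D(T')$. The coefficient of $T_0$ is multiplicative because any product with $E$ is a multiple of $E$. The skein relation gives $T_1=xT_0+azE$. This yields $\phi(T_k)$, and it also gives $P(K(T))=x+azP(N(T))$, which is \eqref{knot}. Every knot has $P=1$ when $z=a^{-1}-a$, so $P-1\in c\Lambda$. Now \eqref{knot} shows that $\phi(T)\in(x-1)\Lambda$.
\end{proof}

In Section \ref{algsec} we construct operations on admissible tangles and compute their effect on the excess. In Section \ref{topsec} we use them to build knots. The rest of this section states the results and relates them to earlier work.

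\subsection{Products, shifts and sums}

Our tangles are assembled from the following pieces.

\begin{theorem}\label{ops}
There are binary operations $B$ and $C$ on admissible tangles, admissible tangles $R_n$ for $n\in\Z$, and elements $\kappa,\kappa'\in\Lambda$ and $\rho\in(x-1)\Lambda$ such that
\begin{align*}
\phi(B(T,T'))&=\kappa\,\phi(T)\phi(T'),\\
\phi(C(T,T'))&=\phi(T)\bigl(1+\kappa'\phi(T')\bigr),\\
\phi(R_n)&=x^n\rho.
\end{align*}
The Jones specializations of $\kappa$, $\kappa'$ and $\rho$ have Taylor series at $t=1$ beginning with $\pm4(t-1)^2$, $\pm2(t-1)^2$ and $\pm8(t-1)^2$ respectively.
\end{theorem}

Call a sequence of operations $(S_n)_{n\in\Z}$ on admissible tangles a \emph{shift family with multiplier $H$} if $\phi(S_n(T))=x^nH\phi(T)$ for all $n$ and $T$. By Theorem \ref{ops}, $S_n(T)=B(T,R_n)$ is a shift family with multiplier $\kappa\rho$. Alternating shifts with twists realizes arbitrary \emph{differences} of certain sums.

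\begin{proposition}\label{sums}
Let $(S_n)$ be a shift family with multiplier $H$. Given integers $d_j,e_j$ for $0\le j<n$, put $d_n=0$ and define
\[ X_n=T_0,\qquad X_j=S_{d_{j+1}-e_j}(X_{j+1})\cdot T_{e_j-d_j}. \]
Then each $X_j$ is admissible, and
\[ \phi(X_j)=x^{-d_j}\sum_{i=j}^{n-1}H^{i-j}\,(x^{e_i}-x^{d_i}). \]
\end{proposition}

\subsection{Topological results on the Jones and HOMFLY-PT polynomials}

Khovanov homology detects the unknot, by a theorem of Kronheimer and Mrowka \cite{KM}. Whether the Jones polynomial does so is a long-standing problem. It does for knots with at most $24$ crossings \cite{TS}, while the analogous statement for unlinks is false \cite{EKT}.

Twisting pairs of strands is a well-established source of distinct knots with equal invariants. Kanenobu \cite{Kan} used it for the HOMFLY-PT polynomial, Watson \cite{Wat} for Khovanov homology, and Lobb \cite{Lobb} for the Khovanov-Rozansky homologies. By \cite{KM}, a construction that preserves Khovanov homology can never reproduce the invariants of the unknot.

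Eliahou and Fromentin \cite{EF} asked whether, for each integer $m\ge2$, some non-trivial knot has $V\equiv1\pmod m$. They found examples when $m$ is a power of $2$. Pagel \cite{Pag} showed that a positive answer for $m$ gives one for all powers of $m$, and so settled the powers of $3$. A related route goes through the kernel of the four-strand Burau representation modulo a prime \cite{Big}; kernel elements have been found for the primes $2$, $3$ and $5$ \cite{CL,GWY}. As far as we know, the question has remained open for general $m$. We answer it, and we allow any non-zero ideal in place of $(m)$.

\begin{theorem}\label{jones}
For every non-zero ideal $I\subset\Z[t^{\pm1}]$ there are infinitely many prime knots $K$ with $V(K)\equiv1\pmod I$.
\end{theorem}

Thus no proper quotient of the Jones polynomial detects the unknot. For instance, given finitely many non-zero algebraic numbers, there is a non-trivial knot whose Jones polynomial equals $1$ at all of them. At roots of unity, coincidences of this kind can be produced by the periodicity of twisting. No such periodicity is available at a point like $t=2$.

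Theorem \ref{jones} is a special case of the following.

\begin{theorem}\label{homfly}
Let $\Omega$ be a finitely generated commutative ring of Krull dimension at most $1$, and let $\theta\colon\Lambda\to\Omega$ be a ring homomorphism. Then there are infinitely many prime knots $K$ with $\theta(P(K))=1$. They may be chosen to be ribbon, to have unknotting number $1$ and Alexander polynomial $1$, and to have pairwise distinct Jones polynomials.
\end{theorem}

For example, given $m$ and $n_0$, we can make the $sl(n)$ polynomials for all $n\le n_0$ simultaneously trivial modulo $m$. We do not settle the unknot detection problem over $\Z[t^{\pm1}]$ itself: the proof shows that our knots have $V\ne1$.

One may also ask which polynomials other than $1$ occur. The Jones polynomial of every knot satisfies
\[ V(1)=1,\quad V'(1)=0,\quad V(e^{2\pi i/3})=1,\quad V(i)=\pm1,\quad V(e^{\pi i/3})=\pm(i\sqrt3)^d \]
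for some $d\geq0$; see \cite{Jones,LM2}. These conditions constrain $V$ modulo
\[ g=(t-1)(t^3-1)(t^2+1)(t^2-t+1). \]
Aranda, Baader and Ferretti \cite{ABF} used them to bound the density of Jones polynomials modulo a prime $p$ from above by $4/p^7$. We show that in the class of the unknot there are no further constraints modulo any odd integer.

\begin{theorem}\label{realize}
Let $m\ge3$ be odd, and let $f\in\Z[t^{\pm1}]$ satisfy $f\equiv1\pmod g$. Then there is a knot $K$ with $V(K)\equiv f\pmod m$.
\end{theorem}

So for an odd prime $p$, one of the $p^8$ residue classes modulo $g$ in $\F_p[t^{\pm1}]$ consists entirely of Jones polynomials.

The knots in these theorems come from a counting argument. For a prime modulus there are also small explicit examples.

\begin{theorem}\label{explicit}
For every prime $p$ there is a knot $K$ with at most $11p-2$ crossings such that $V(K)\ne1$ and $V(K)\equiv1\pmod p$.
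\end{theorem}

Several of our ingredients come from earlier work. Twisting a ribbon band multiplies $P-1$ by a monomial, and this is the mechanism behind \cite{Kan,Wat}. Brunnian configurations are used to make knots with several unknotting sites in \cite{AK,Lobb}. The strategy of seeking a tangle that looks trivial modulo $m$ is that of \cite{EF}. The counting is in the spirit of Siegel's lemma.

\section{Algebraic structure results}\label{algsec}

In this section we prove Theorem \ref{ops} and Proposition \ref{sums}, and then extend the formulas to unoriented tangles.

\subsection{Inserting a Brunnian braid}

Let $\gamma=\sigma_1^2\sigma_2^2\sigma_1^{-2}\sigma_2^{-2}$. Deleting any strand of this pure braid leaves a trivial braid.

Suppose that a ball meets an oriented link $L^\circ$ in three bundles of parallel vertical strands. Let $L$ be obtained by replacing these with the corresponding cable of $\gamma$, keeping each bundle untwisted. We call this an \emph{insertion}.

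For a strand $u$ in the ball, put $\epsilon_u=\pm1$ according as it points up or down. Let $u,v,w$ be strands in the first, second and third bundle. If they lie on one component, put $\chi(u,v,w)=\pm1$ according to their cyclic order along it. Otherwise put $\chi(u,v,w)=0$. Set
\[ \tau=\sum_{u,v,w}\epsilon_u\epsilon_v\epsilon_w\,\chi(u,v,w). \]

\begin{lemma}\label{insert}
If $L^\circ$ has $\ell$ components, then
\[ V(L)-V(L^\circ)=\pm\,3\cdot2^{\ell-1}\,\tau\,(t-1)^2+O((t-1)^3). \]
\end{lemma}

\begin{proof}
This is a standard type of computation with Vassiliev invariants. Extend $V$ to singular links by
\[ V(L_\times)=V(L_+)-V(L_-)=(t^2-1)V(L_-)+tzV(L_0). \]
A link with $k$ double points has $V=O((t-1)^k)$. With two double points, the coefficient of $(t-1)^2$ is the value at $t=1$ of
\begin{equation}\label{two}
4V(L_{--})+2V(L_{-0})+2V(L_{0-})+V(L_{00}).
\end{equation}
Each term is determined by a count of components, since a $j$-component link has $V(1)=(-2)^{j-1}$.

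Let $\gamma_1$ and $\gamma_2$ be the cables of $\sigma_1^2$ and $\sigma_2^2$. In the group ring,
\[ \gamma_1\gamma_2\gamma_1^{-1}\gamma_2^{-1}-1=\bigl((\gamma_1-1)(\gamma_2-1)-(\gamma_2-1)(\gamma_1-1)\bigr)\gamma_1^{-1}\gamma_2^{-1}. \]
Changing crossings one at a time expresses $\gamma_1-1$ as a sum over pairs $(u,v)$. The term for $(u,v)$ is $\epsilon_u\epsilon_v$ times a braid with one double point, between $u$ and $v$. Similarly $\gamma_2-1$ is a sum over pairs $(v',w)$. So we must compare \eqref{two} for the two vertical orders of the double points $uv$ and $v'w$. Only its last term can depend on the order.

If $v\ne v'$, the two orders give the same chord diagram and cancel. Suppose that $v=v'$. If $u,v,w$ lie on exactly two components, then $L_{00}$ has $\ell$ components in both orders. If they lie on three, it has $\ell-2$ in both orders. If they lie on one, the chords cross in one order but not in the other, and $L_{00}$ has $\ell$ or $\ell+2$ components accordingly. Which order gives crossing chords is determined by $\epsilon_v\chi(u,v,w)$. Up to a sign independent of the triple, the contribution of $(u,v,w)$ is therefore
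\[ (\epsilon_u\epsilon_v)(\epsilon_v\epsilon_w)\,\epsilon_v\chi(u,v,w)\,\bigl((-2)^{\ell+1}-(-2)^{\ell-1}\bigr). \]
Summing over triples proves the lemma.
\end{proof}

\subsection{The operations}\label{opsec}

\begin{proof}[Proof of Theorem \ref{ops}]
\emph{The operations $B$ and $C$.} We use two surfaces, each a disc with three untwisted, unknotted bands $h_0,h_1,h_2$.
\begin{itemize}
\item The surface $F_B$ lies in the plane, and the feet of its bands occur in the order $0,0,1,1,2,2$. Its boundary is the $4$-component unlink.
\item In $F_C$ the feet occur in the order $0,1,0,1,2,2$. It lies in the plane except that $h_0$ passes once over $h_1$. Its boundary is the $2$-component unlink.
\end{itemize}
In either case call the boundary $L^\circ$. By an isotopy, bring one segment of each band into a ball. Form $L$ by an insertion on the three pairs of band edges.

On each band $h_i$, away from the ball, mark a box through which the band runs vertically, so that the box contains $E$. Write $L(Y_0,Y_1,Y_2)$ and $L^\circ(Y_0,Y_1,Y_2)$ for the links with tangles $Y_i$ in the boxes. Putting $T_0$ in a box breaks its band into two fingers. These can be retracted, after which only two strands of $\gamma$ remain and the insertion can be undone. Hence
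\begin{equation}\label{brun}
L(Y_0,Y_1,Y_2)\cong L^\circ(Y_0,Y_1,Y_2)\quad\text{whenever some }Y_i=T_0.
\end{equation}

Let $B(T,T')$ be the exterior of the box on $h_0$ in $L(T_0,T,T')$ when the surface is $F_B$. Define $C(T,T')$ in the same way from $F_C$. In both cases the closure $D$ is
\[ L^\circ(T_0,T,T')=D(T)\#D(T'), \]
so the new tangle is admissible. Its closure $N$ is $L(E,T,T')$. Expanding $T$ and $T'$ by \eqref{class} and applying \eqref{brun} gives
\[ P(L(E,T,T'))=P(L^\circ(E,T,T'))+\delta^{-2}\phi(T)\phi(T')\bigl(P(L)-P(L^\circ)\bigr). \]

For $F_B$, the link $L^\circ(E,T,T')$ is the $2$-component unlink, with polynomial $\delta$. For $F_C$, the link $L^\circ(E,T_0,T')$ is the $2$-component unlink and $L^\circ(E,E,T')$ is the unknot. So in that case $P(L^\circ(E,T,T'))=\delta+(\delta-\delta^{-1})\phi(T)$. Comparing with \eqref{numer} gives the stated formulas, where $\kappa$ (for $F_B$) and $\kappa'$ (for $F_C$) are given by
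\begin{equation}\label{kappa}
\frac{P(L)-P(L^\circ)}{\delta^3-\delta}.
\end{equation}

We check that $\kappa\in\Lambda$; the argument for $\kappa'$ is the same. Taking $T=T'=T_1$ and using Proposition \ref{basic} shows that $(x-1)\kappa\in\Lambda$. Since $x-1=-az\delta$, its value at $a=1$ is $z$ times the difference of the Conway polynomials of $L$ and $L^\circ$. These links bound connected surfaces with the same Seifert matrix, because all linking numbers in $\gamma$ vanish. So $(x-1)\kappa$ vanishes at $x=1$, as required.

For the Taylor series we apply Lemma \ref{insert}, noting that $\delta=-2$ at $t=1$. For $F_B$ we have $\ell=4$. Only the outer boundary component meets all three bundles, and it meets each once. So $\tau=\pm1$, and \eqref{kappa} begins with $\pm4(t-1)^2$.

For $F_C$ we have $\ell=2$. One component contains one edge $w$ of $h_2$, both edges $u,u'$ of $h_0$, and both edges $v,v'$ of $h_1$. The other component meets only the third bundle. Starting from $w$, the edges occur in the order $u,v,u',v'$ or $v,u,v',u'$. Also $\epsilon_{u'}=-\epsilon_u$ and $\epsilon_{v'}=-\epsilon_v$. So $\tau=\pm(1-1+1+1)=\pm2$, and \eqref{kappa} begins with $\pm2(t-1)^2$.

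\emph{The tangles $R_n$.} Take a planar surface consisting of a disc with one band $h_0$, joined by a further band $b$ to a second disc $\Delta$. Its boundary $L^\circ$ is the $2$-component unlink. Form $L$ by an insertion on the following three bundles: the two edges of $h_0$, the two edges of $b$, and a single arc of $\partial\Delta$. Mark a box on $h_0$ as before. On $b$ mark a box through which the band runs horizontally, and put $T_n$ in it. Let $R_n$ be the exterior of the box on $h_0$.

Breaking $h_0$ undoes the insertion and leaves two discs joined by a twisted band. So $R_n$ is admissible. Putting $E$ in the box on $b$ breaks $b$, which also undoes the insertion. This turns $R_n$ into $T_0$ together with a split unknot, so the closure $N$ then has polynomial $\delta^2$. Since $T_n=x^nT_0+(1-x^n)\delta^{-1}E$, we obtain
\[ P(N(R_n))=x^nP(L)+(1-x^n)\delta. \]
By \eqref{numer} this says that $\phi(R_n)=x^n\rho$, where
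\[ \rho=\frac{P(L)-P(L^\circ)}{\delta-\delta^{-1}}. \]
We have $\rho=\phi(R_0)\in(x-1)\Lambda$.

The outer component of $L^\circ$ runs in turn through an edge of $h_0$, an edge of $b$, the arc of $\partial\Delta$, and the other edge of $b$. The two resulting triples have opposite cyclic orders and opposite orientations on $b$. Hence $\tau=\pm2$. Lemma \ref{insert} with $\ell=2$ shows that $\rho$ begins with $\pm8(t-1)^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sums}]
By Proposition \ref{basic}, $X_j$ is admissible and
\[ \phi(X_j)=x^{e_j-d_j}-1+x^{d_{j+1}-d_j}H\phi(X_{j+1}). \]
The formula follows by downward induction on $j$.
\end{proof}

\subsection{Half twists and a cabling operation}\label{halfsec}

For Theorems \ref{realize} and \ref{explicit} we work in the Jones specialization and allow unoriented tangles. Put $s=-t$, so that $x=s^2$.

An unoriented tangle $T$ is again called admissible if $D(T)$ is the unknot. Write its Kauffman bracket as $\langle T\rangle=\alpha\langle T_0\rangle+\beta\langle E\rangle$, and put
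\[ r(T)=\alpha/\langle D(T)\rangle,\qquad \phi(T)=r(T)-1. \]
Call $T$ \emph{even} if its strands connect the ends as in $T_0$, and \emph{odd} otherwise. An even tangle can be oriented like $T_0$. The writhe factors cancel in the quotient defining $r$, so $\phi(T)$ is then the Jones specialization of the excess defined earlier.

As before, $r(T\cdot T')=r(T)r(T')$. Let $[n]$ consist of $n$ horizontal half twists, with $[2]=T_1$. Then $r([n])=s^n$. If $T$ is odd then $T\cdot[1]$ is even, so $r(T)\in\Z[t^{\pm1}]$ for every admissible $T$. At $t=1$ the value of $r$ is unaffected by crossing changes. It is therefore $1$ for even tangles and $-1$ for odd ones.

We use Conway's calculus of rational tangles \cite{Con}, with $[1]$ having fraction $1$. Let $[\pm\frac12]$ be the vertical two-crossing tangles. Define $G(T)$ in four steps: stack $T$ on top of $[-\frac12]$, join $[\frac12]$ on the right, rotate the result through $90^\circ$, and join $[2]$ on the right. Put
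\[ W=1+s+s^2+s^3. \]

\begin{proposition}\label{half}
The formulas of Theorem \ref{ops} for $B$ and $C$ hold for unoriented admissible tangles. If $T$ is admissible then so is $G(T)$, and $\phi(G(T))=W\phi(T)$.
\end{proposition}

\begin{proof}
The isotopy from $D(B(T,T'))$ to $D(T)\#D(T')$ does not depend on $T$ or $T'$. So $B(T,T')$ is admissible, and the bracket of its closure is a fixed unit times $\langle D(T)\rangle\langle D(T')\rangle$. Since $\langle B(T,T')\rangle$ is bilinear in $\langle T\rangle$ and $\langle T'\rangle$, it follows that $\phi(B(T,T'))$ is an affine function of each of $\phi(T)$ and $\phi(T')$. Such a function is determined by its values for $T,T'\in\{T_0,T_1\}$, where Theorem \ref{ops} applies. The same argument works for $C$.

In the diagram $D(G(T))$, the part outside $T$ is a rational tangle. When $T=E$ the link is $N([-\frac12]\cdot[\frac12])$, which is the $2$-component unlink. This identifies the outside with the outside of $T$ in $D(T)$. Hence $D(G(T))\cong D(T)$, and as above $\phi(G(T))$ is an affine function of $\phi(T)$.

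Stacking $[0]$ and $[1]$ on top of $[-\frac12]$ gives $[0]$ and $[-1]$. Joining $[\frac12]$ gives the rational tangles $\frac12$ and $-\frac12$, and rotating gives $[-2]$ and $[2]$. Thus $G([0])=[0]$ and $G([1])=[4]$. The affine function is therefore multiplication by $(s^4-1)/(s-1)=W$.
\end{proof}

In the branched double cover, $G$ corresponds to taking a $2$-strand cable of a knot.

\section{Topological results}\label{topsec}

We begin with the counting estimate behind Theorems \ref{jones} and \ref{homfly}.

\begin{lemma}\label{count}
Let $\Omega$ be a finitely generated integral domain of Krull dimension at most $1$, and let $\xi,\eta\in\Omega$. There is a constant $M$ such that, for all $n\geq1$, the sums
\[ \sum_{j=0}^{n-1}\eta^j\xi^{e_j},\qquad e_j\in\{1,\dots,n\}, \]
take at most $M^n$ distinct values.
\end{lemma}

\begin{proof}
Suppose that $\Omega$ has characteristic $p$. Its transcendence degree over $\F_p$ is at most $1$, so $\xi$ and $\eta$ satisfy a non-zero polynomial over $\F_p$, say of degree $d$. The monomials in $\xi,\eta$ of degree at most $2n$ then span a space of dimension at most $d(2n+1)$. This space contains all the sums.

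Suppose that $\Omega$ has characteristic $0$. Then it lies in a number field, say of degree $d$. Choose a positive integer $q$ such that $q\xi$ and $q\eta$ are algebraic integers. Choose $M_0\ge q$ bounding the absolute values of all their conjugates. Multiplying any of the sums by $q^{2n}$ gives an algebraic integer whose conjugates are bounded by $nM_0^{2n}$. The ring of integers is a lattice of rank $d$ in the Minkowski embedding, so there are $O\bigl((nM_0^{2n})^d\bigr)$ such integers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homfly}]
We use the shift family $S_n(T)=B(T,R_n)$, with multiplier $H=\kappa\rho$. By Theorem \ref{ops}, $H$ lies in $(x-1)\Lambda$ and has non-zero Jones specialization.

First let $\mathfrak p$ be a prime ideal of $\Omega$. Apply Lemma \ref{count} to the images of $x$ and $H$ in $\Omega/\mathfrak p$, and take $n>M$. There are $n^n>M^n$ sequences of exponents. So two different sequences $(d_j)$ and $(e_j)$ give the same sum. By Proposition \ref{sums} there is an admissible tangle $X_{\mathfrak p}$ with
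\[ \phi(X_{\mathfrak p})=x^{-d_0}\sum_{i=0}^{n-1}H^i(x^{e_i}-x^{d_i}),\qquad \theta(\phi(X_{\mathfrak p}))\in\mathfrak p. \]
We claim that $\phi(X_{\mathfrak p})$ has non-zero Jones specialization. Let $j$ be the least index with $d_j\ne e_j$. Then $\phi(X_{\mathfrak p})$ is $x^{-d_0}H^j(x-1)$ times an element of $\Lambda$. Since $x-1$ divides $H$, that element equals $e_j-d_j\neq 0$ at $x=1$. This proves the claim.

As $\Omega$ is Noetherian, there are prime ideals with $\mathfrak p_1\cdots\mathfrak p_k=0$. (We may assume $\Omega\neq0$.) Combining the tangles $X_{\mathfrak p_i}$ by the operation $B$ gives an admissible tangle $X$ with
\[ \phi(X)=\kappa^{k-1}\prod_{i=1}^k\phi(X_{\mathfrak p_i}). \]
Thus $\theta(\phi(X))=0$, while $\phi(X)$ has non-zero Jones specialization.

For $l\ge1$ let $K_l=K(S_0^l(X))$. By \eqref{knot},
\[ P(K_l)-1=-c\,\frac{H^l}{x-1}\,\phi(X). \]
This lies in $\phi(X)\Lambda$, so $\theta(P(K_l))=1$. It is divisible by $x-1$, so $K_l$ has Alexander polynomial $1$. Its Jones specialization is non-zero, and the order of vanishing at $t=1$ increases with $l$. So the $K_l$ are non-trivial and have distinct Jones polynomials. They have unknotting number $1$, and hence are prime by Scharlemann's theorem \cite{Sch}.

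Finally, break the band $b$ in the outermost copy of $R_0$. This band move replaces $R_0$ by $T_0$ and a split unknot. By \eqref{brun} the result is the $2$-component unlink, so $K_l$ is ribbon.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jones}]
The ring $\Z[t^{\pm1}]$ is a domain of Krull dimension $2$. So $\Omega=\Z[t^{\pm1}]/I$ has dimension at most $1$. Apply Theorem \ref{homfly} to the Jones specialization followed by the quotient map.
\end{proof}

\begin{remark}
The count explains why the method stops short of $I=0$. Over $\Z[t^{\pm1}]$ the sums have on the order of $n$ coefficients, each of size exponential in $n$. That leaves room for far more than $n^n$ values. Reducing modulo a non-zero prime ideal bounds either the size of the coefficients or their number.
\end{remark}

\subsection{An explicit family of examples}

For a prime modulus, the Frobenius map can replace the counting argument.

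\begin{proof}[Proof of Theorem \ref{explicit}]
Let $X=G^p([p])\cdot[-4p]$. By Proposition \ref{half},
\[ r(X)=s^{-4p}\bigl(1+W^p(s^p-1)\bigr). \]
Modulo $p$ we have
\[ W^p(s^p-1)\equiv\bigl(W(s-1)\bigr)^p=(s^4-1)^p\equiv s^{4p}-1, \]
so $\phi(X)\equiv0\pmod p$. Over $\Z$ we have $\phi(X)\ne0$, since $W^p(s^p-1)$ has a multiple root at $s=-1$ and $s^{4p}-1$ does not.

At $t=1$ we have $W=0$ and $r(X)=1$. So $X$ is even and \eqref{knot} applies. Since $x-1$ is not a zero divisor modulo $p$, we get $V(K(X))\equiv1\pmod p$ and $V(K(X))\ne1$.

Each application of $G$ adds six crossings, and the clasp adds two. So the diagram has $6p+p+4p+2$ crossings. Four of them cancel where the last copy of $[2]$ meets $[-4p]$.
\end{proof}

For $p=2$ these formulas give $V(K(X))=1+2t^{-7}g$.

\subsection{Realizing prescribed polynomials}

Fix an odd integer $m\ge3$, and let $\Omega=(\Z/m)[s^{\pm1}]$. Let $\mathcal S\subset\Omega$ be the set of values $r(T)$ of unoriented admissible tangles. It is closed under multiplication, and contains all powers of $s$. We first show that it is invariant under a large group of translations.

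\begin{lemma}\label{translate}
There is an integer $k\ne0$ such that $\mathcal S+(x^k-1)\Omega=\mathcal S$.
\end{lemma}

\begin{proof}
Put $\Gamma(T)=C([-1],T)\cdot[1]$, and put $U=G([3])$ and $U'=G([-1])\cdot[4]$. By Proposition \ref{half},
\begin{align*}
\phi(\Gamma(T))&=(1-s)\kappa'\phi(T),\\
\phi(U)&=W(s^3-1),\\
\phi(U')&=s^4+s^3-s^7-1=(1-s)\phi(U).
\end{align*}
Consider the operations $S_n(T)=\Gamma\bigl(B(B(T,R_n),U)\bigr)$. They form a shift family with multiplier
\[ H=(1-s)\,\kappa'\kappa^2\rho\,\phi(U). \]
The formula for $\phi(U')$ shows that
\begin{equation}\label{factor}
\phi(S_n(T))=\kappa'\,\phi\bigl(B(B(T,R_n),U')\bigr).
\end{equation}
By the Taylor series in Theorem \ref{ops}, each factor of $H$ is non-zero modulo every odd prime. So $H$ is not a zero divisor in $\Omega$.

The sums $\sum_{j<n}H^jx^{e_j}$ with $1\le e_j\le n$ involve only $O(n)$ different powers of $s$. They therefore take at most $m^{O(n)}$ values in $\Omega$. For large $n$, two different sequences $(d_j)$ and $(e_j)$ give the same sum.

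Form the tangles of Proposition \ref{sums}, whose proof applies unchanged to unoriented tangles. Let $j$ be the least index with $d_j\ne e_j$, and put $k=d_j-e_j$. Since $H$ is not a zero divisor, $\phi(X_j)=0$ in $\Omega$. By the definition of $X_j$, this means that
\[ r\bigl(S_{d_{j+1}-e_j}(X_{j+1})\bigr)=x^k\quad\text{in }\Omega. \]
By \eqref{factor} there is then an admissible tangle $Z$ with $1+\kappa'\phi(Z)=x^k$ in $\Omega$.

For any admissible $T$ we now have, in $\Omega$,
\[ r\bigl(C(T,Z)\cdot T_{-k}\bigr)=x^{-k}\bigl(1+x^k(r(T)-1)\bigr)=r(T)+x^{-k}-1. \]
Joining $[-i]$ before this operation and $[i]$ after it translates $r(T)$ by $s^i(x^{-k}-1)$. Since $m=0$ in $\Omega$, every element of $(x^k-1)\Omega$ is a finite sum of such elements.
\end{proof}

This reduces the problem to a finite ring, where twisting and the operation $G$ suffice.

\begin{lemma}\label{finite}
The set $\mathcal S$ contains $1+(s-1)W(W-1)\,\Omega$.
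\end{lemma}

\begin{proof}
Let $y$ be an element of this coset. By Lemma \ref{translate} it is enough to realize $y$ in the finite ring $Q=\Omega/(x^k-1)$. Choose $e\geq1$ such that $W^e$ is idempotent in $Q$. Then $Q=Q_0\times Q_1$ with $W^e=(0,1)$. So $W$ is nilpotent in $Q_0$ and invertible in $Q_1$. Write $y=(y_0,y_1)$.

Joining $[1]$ and applying $G$ act on values in $Q_1$ by the permutations
\[ u(r)=sr,\qquad v(r)=1+W(r-1). \]
As $Q_1$ is finite, the monoid they generate is a group. The element $vu(uv)^{-1}$ is translation by $(s-1)(W-1)$. Its conjugates by powers of $u$ generate all translations by elements of $(s-1)(W-1)Q_1$. Starting from $T_0$, we can therefore reach a tangle $X$ whose value in $Q_1$ is $y_1$. Then $r(G^e(X))=(1,y_1)$.

Next, $G^e([-n])\cdot[n]$ has value $(s^n,1)$. Applying $G^j$ gives a tangle with value
\[ \bigl(1+W^j(s^n-1),\,1\bigr),\qquad j\ge1,\ n\in\Z. \]
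The finite group $1+(s-1)WQ_0$ is filtered by the subgroups $1+(s-1)W^jQ_0$, which are eventually trivial. The $j$th successive quotient is the additive group
\[ (s-1)W^jQ_0\,/\,(s-1)W^{j+1}Q_0, \]
and it is generated by the elements $W^j(s^n-1)$. So the elements $1+W^j(s^n-1)$ generate the whole group, even as a monoid. Since $y_0$ lies in this group, some product of the tangles above has value $(y_0,1)$. Joining that product to $G^e(X)$ gives the value $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{realize}]
Write $f=1+tgh$ with $h\in\Z[t^{\pm1}]$. By Lemma \ref{finite} there is an admissible tangle $T$ with
\[ \phi(T)\equiv(s-1)W(W-1)\,h\pmod m. \]
At $t=1$ we have $W=0$, so $r(T)\equiv1\pmod m$ there. Since $m\ge3$, the tangle $T$ is even and \eqref{knot} applies. In the Jones specialization,
\[ c=(t-1)(t^3-1),\qquad \frac{(s-1)W(W-1)}{x-1}=-t\,(t^2+1)(t^2-t+1). \]
Since $x-1$ is not a zero divisor modulo $m$, we conclude that
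\[ V(K(T))\equiv1+tgh=f\pmod m. \qedhere \]
\end{proof}

\begin{remark}
Apart from the parity check, we used that $m$ is odd only to know that $\kappa$, $\kappa'$ and $\rho$ are not zero divisors modulo $m$. The case $f=1$ holds for non-trivial knots and every $m$, by Theorem \ref{jones}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABF} V. Aranda, S. Baader and L. Ferretti, \emph{On the Jones polynomial modulo primes}, Glasg. Math. J. 65 (2023).

\bibitem{AK} N. Askitas and E. Kalfagianni, \emph{On knot adjacency}, Topology Appl. 126 (2002).

\bibitem{Big} S. Bigelow, \emph{Does the Jones polynomial detect the unknot?}, J. Knot Theory Ramifications 11 (2002).

\bibitem{Con} J. H. Conway, \emph{An enumeration of knots and links, and some of their algebraic properties}, in Computational Problems in Abstract Algebra, Pergamon, 1970.

\bibitem{CL} D. Cooper and D. D. Long, \emph{On the Burau representation modulo a small prime}, in The Epstein Birthday Schrift, Geom. Topol. Monogr. 1 (1998).

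\bibitem{EF} S. Eliahou and J. Fromentin, \emph{A remarkable 20-crossing tangle}, J. Knot Theory Ramifications 26 (2017).

\bibitem{EKT} S. Eliahou, L. H. Kauffman and M. B. Thistlethwaite, \emph{Infinite families of links with trivial Jones polynomial}, Topology 42 (2003).

\bibitem{GWY} J. Gibson, G. Williamson and O. Yacobi, \emph{4-strand Burau is unfaithful modulo 5}, preprint (2023).

\bibitem{Jones} V. F. R. Jones, \emph{Hecke algebra representations of braid groups and link polynomials}, Ann. of Math. 126 (1987).

\bibitem{Kan} T. Kanenobu, \emph{Infinitely many knots with the same polynomial invariant}, Proc. Amer. Math. Soc. 97 (1986).

\bibitem{KM} P. B. Kronheimer and T. S. Mrowka, \emph{Khovanov homology is an unknot-detector}, Publ. Math. IH\'ES 113 (2011).

\bibitem{LM} W. B. R. Lickorish and K. C. Millett, \emph{A polynomial invariant of oriented links}, Topology 26 (1987).

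\bibitem{LM2} W. B. R. Lickorish and K. C. Millett, \emph{Some evaluations of link polynomials}, Comment. Math. Helv. 61 (1986).

\bibitem{Lobb} A. Lobb, \emph{2-strand twisting and knots with identical quantum knot homologies}, Geom. Topol. 18 (2014).

\bibitem{Pag} G. Pagel, \emph{On the modular Jones polynomial}, C. R. Math. Acad. Sci. Paris 358 (2020).

\bibitem{Sch} M. Scharlemann, \emph{Unknotting number one knots are prime}, Invent. Math. 82 (1985).

\bibitem{TS} R. E. Tuzun and A. S. Sikora, \emph{Verification of the Jones unknot conjecture up to 24 crossings}, J. Knot Theory Ramifications 30 (2021).

\bibitem{Wat} L. Watson, \emph{Knots with identical Khovanov homology}, Algebr. Geom. Topol. 7 (2007).

\end{thebibliography}

\end{document}
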